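# Embeddings and nodal immersions of punctured Riemann surfaces in homotopy classes of maps to ℂ×ℂ*

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lárusson and Ritter proved that homotopy classes of maps from finitely connected planar domains to ℂ×ℂ* contain proper holomorphic immersions, in most cases with finitely many double points. We extend this to surfaces of every genus that have a non-degenerate boundary component, and we bound the number of double points in the planar case. We remove the double points altogether, in every homotopy class, for circular domains with any number of well-separated punctures, and for a nonempty open set of bordered surfaces of each topological type. For punctured compact surfaces we prove a rigidity theorem which determines what maps of finite order can achieve.

## 1. Introduction

Let $Y=\mathbb C\times\mathbb C^*$, with coordinates $(x,w)$. An *embedding* is a proper holomorphic embedding. A *nodal immersion* is a proper holomorphic immersion whose only self-intersections are **finitely many** transverse double points (nodes). Homotopy classes of maps from an open Riemann surface $X$ to $Y$ are the elements $c\in H^1(X,\mathbb Z)$. We say that $X$ has the *strong Oka property* if every class contains an embedding.

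An open Riemann surface of finite topological type is obtained from a compact surface $R$ by removing a finite set $P$ of *punctures* and finitely many disjoint, smoothly bounded closed discs, the *holes* [St]. A puncture is *null* for $c$ if $c$ vanishes on a small loop around it. If $X$ is planar, $c$ is determined by its winding numbers $k_j$ about all the punctures and holes in $\mathbb P^1$, and $\sum k_j=0$. In that case put
$$d=\tfrac12\sum|k_j|,\qquad m=\text{the number of null punctures}.$$

### Previous results

* Every class on every open Riemann surface contains a proper immersion with transverse double points, possibly infinitely many (Andrist–Wold [AW], Forstnerič [F]).
* Circular domains without punctures have the strong Oka property (Ritter [R1]).
* Lárusson and Ritter [LR] treat finitely connected planar $X$. If $X$ has a hole or $c\ne0$, they obtain a proper immersion identifying finitely many pairs of points, with no bound or transversality statement. They obtain embeddings when $m\le1$, in most cases with $d\le1$, and in one family with $d=2$. This gives the strong Oka property for circular domains with one puncture and for the disc with two punctures. They leave open whether rational maps give embeddings in all non-null classes on punctured planes.
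* For the target $(\mathbb C^*)^2$, Ritter [R2] obtains embeddings after changing the complex structure of $X$ in a way that depends on the class.

### New results

**Theorem 1.** *Let $X$ have finite topological type and let $c\in H^1(X,\mathbb Z)$.*

*(a) If $X$ has a hole, then $c$ contains a nodal immersion, whatever the genus and the number of punctures.*

*(b) Suppose that $X$ is planar, and that $X$ has a hole or $c\neq0$. If $d\le2$ or $m\le1$, then $c$ contains an embedding. Otherwise it contains a nodal immersion with at most $(d-1)(m-1)$ nodes.*

A *neck of modulus $\mu$* in a compact bordered Riemann surface $M'$ is an embedded rectangle $[0,\mu]\times[0,1]$, conformal in its interior, that meets the boundary $bM'$ exactly in its horizontal sides.

**Theorem 2.** *For each $k$ there is $\mu_k$ with the following property. Let $M'$ be a compact connected bordered Riemann surface with $k$ disjoint necks of modulus at least $\mu_k$. Let $P$ be a finite set disjoint from the necks. Suppose that each component of the complement of the necks is simply connected and contains at most one point of $P$. Then $\mathring M\setminus P$ has the strong Oka property for every compact, connected, smoothly bounded domain $M\subset\mathring M'$ with $P\subset\mathring M$.*

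**Corollary 3.** *(a) For each $n$ there is $\rho_n$ such that the following holds. Remove from the unit disc $\mathbb D$ any finite number of disjoint closed discs, and $n$ further points whose mutual hyperbolic distances in $\mathbb D$ are at least $\rho_n$. The resulting domain has the strong Oka property.*

*(b) For all $g,n\geq0$ and $h\ge1$, the strong Oka property holds on a nonempty open subset of the reduced Teichmüller space of surfaces of genus $g$ with $h$ holes and $n$ punctures.*

The constants do not depend on the class, and (a) puts no restriction on the holes. Part (b) is an analogue, for all homotopy classes at once, of a theorem of Černe and Forstnerič [ČF] for $\mathbb C^2$.

Now let $X=R\setminus P$ have no holes. Say that a holomorphic function $G:X\to\mathbb C^*$ has *finite order* if $dG/G$ is meromorphic on $R$. All the maps of punctured planes constructed in [LR] have second component of finite order.

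**Theorem 4.** *Let $\psi=(F,G):R\setminus P\to Y$ be a proper holomorphic map that identifies only finitely many pairs of distinct points. Suppose that $G$ has finite order; no condition is imposed on $F$. Then $Y$ has an automorphism $A$, homotopic to the identity, such that both components of $A\circ\psi$ are meromorphic on $R$.*

**Theorem 5.** *(a) A class on $X=R\setminus P\not\cong\mathbb C$ contains a nodal immersion with second component of finite order if and only if it is the class of a nonconstant meromorphic function on $R$ with all zeros and poles in $P$. In particular, the null class contains none.*

*(b) Fix a nonzero divisor $\sum k_ja_j$ of degree $0$ on $\mathbb P^1$, with all $k_j\ne0$, and add $m$ null punctures $b_1,\dots,b_m$. For $(b_1,\dots,b_m)$ in a nonempty Zariski open set, the corresponding class contains an embedding with second component of finite order if and only if $d\le2$ or $m\le1$.*

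Part (b) answers the question on rational embeddings in [LR, §2] negatively. It also shows that, for general punctured spheres, the embedding range in Theorem 1(b) is optimal among these maps.

We do not settle whether every finitely connected planar domain has the strong Oka property. In particular, the existence of a null-homotopic embedding $\mathbb C^*\to Y$ remains open. By Theorem 5(a), its second component would have infinite order.

## 2. From compact bordered surfaces to proper maps

We use two published results.

**Theorem FW** ([FW, Theorem 2.3]). *Let $D$ be a relatively compact, smoothly bounded domain in a Riemann surface $S$. Take finitely many distinct points $a_j\in bD$ and $e_j\in S\setminus\overline D$, with $a_j$ and $e_j$ in the same component of $S\setminus D$. Then there is a diffeomorphism $\phi$ of $\overline D$ onto a smoothly bounded compact domain in $S$, holomorphic in $D$, with $\phi(a_j)=e_j$. It can be chosen to fix a given finite subset of $D$, and to be arbitrarily close to the identity outside given neighbourhoods of the $a_j$.*

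**Theorem LR** ([LR, Theorem 4], building on Wold's method and [R1]). *Let $X$ be the interior of a bordered Riemann surface $\overline X$ with finitely many boundary components, all noncompact. Let $\psi:\overline X\to Y$ be a proper holomorphic immersion that identifies finitely many pairs of points, all in $X$. Suppose that, after an automorphism of $Y$, the set $\Gamma=\psi(b\overline X)$ has these properties:*

* *$x|_\Gamma$ is proper;*
* *for all large $r$, $x$ is injective on $\Gamma\cap\{|x|\ge r\}$, and $\mathbb C\setminus(x(\Gamma)\cup r\overline{\mathbb D})$ has no bounded component.*

*Then $\psi|_X$ is homotopic to a proper holomorphic immersion $X\to Y$ that identifies the same pairs and approximates $\psi$ on a given compact set.*

Let $M$ be a compact, connected, smoothly bounded domain in a Riemann surface, with $bM\ne\varnothing$, and let $P\subset\mathring M$ be finite. A *model with $\nu$ nodes* is a pair $\psi=(F,G)$ of meromorphic functions near $M$ such that:

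* $\psi:M\setminus P\to Y$ is a proper immersion;
* its only self-intersections are $\nu$ nodes, none with a preimage on $bM$.

**Proposition 6.** *If $\psi$ is a model with $\nu$ nodes, then its class on $X=\mathring M\setminus P$ contains a nodal immersion with exactly $\nu$ nodes.*

For $P=\varnothing$ and $\nu=0$ this is in [R1]. The strategy is that of [FW].

*Proof.* **Step 1: stability.** We claim that there is an integer $N$ with this property: if $f,g$ are sufficiently small holomorphic functions on a fixed neighbourhood of $M$, vanishing to order $N$ on $P$, then $(F+f,G(1+g))$ is a model with $\nu$ nodes in the same class.

View $\psi$ as a map to $\mathbb P^1\times\mathbb P^1$, so that $\psi(P)$ is disjoint from $Y$. Immersions and transverse intersections are stable. Hence we only need to consider pairs $(s,t)$ near a point $(p,p')\in P^2$ with $\psi(p)=\psi(p')$.

In centred local coordinates let $\Theta(s,t)=\psi(s)-\psi(t)$, divided by $s-t$ if $p=p'$. This holomorphic map has no zeros in a punctured neighbourhood of the origin. Therefore $|\Theta|\ge C(|s|+|t|)^{N-1}$ for some $C>0$ and all large $N$. The perturbation changes $\Theta$ by a small multiple of $(|s|+|t|)^{N-1}$. So it creates no double points or critical points.

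**Step 2: passing to an algebraic map.** Embed a neighbourhood of $M$ in a compact surface $R$ so that $R\setminus M$ consists of discs $\Delta_1,\dots,\Delta_h$. By Step 1 and Runge's theorem with interpolation [Ro], we may assume that $F$ and $G$ are meromorphic on $R$ and that $G$ is nonconstant.

Fix $q\in R\setminus M$. Choose $e_j\in\Delta_j$ so that the values $G(e_j)$ are distinct, and differ from $0$, $\infty$, $G(q)$ and the values of $G$ at the poles of $F$. By Riemann–Roch there is a function with simple poles at the $e_j$, no other poles except possibly $q$, and zeros of order at least $N$ on $P$. Add a small multiple of it to $F$.

Now $e_1$ is the only preimage of $\psi(e_1)$, and $\psi$ is an immersion there. So $\psi$ is birational onto its image. Let $Z\subset R$ consist of the points at which $\psi$ leaves $Y$, is critical, or takes a value that it also takes elsewhere. This set is finite.

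**Step 3: properness.** Let $S$ be $R$ with the points of $Z$ outside $M\cup\{e_1,\dots,e_h\}$ removed. Choose $a_j\in b\Delta_j$. Apply Theorem FW in $S$, fixing $P$ and the preimages of the $\nu$ nodes. Then $\psi\circ\phi$ is a proper immersion of $\overline X=M\setminus(P\cup\{a_1,\dots,a_h\})$ whose only self-intersections are those nodes. It is in the class of $\psi$, because $\phi$ is close to the identity on loops generating $H_1(X)$.

The function $1/F\circ\phi$ maps $bM$, near $a_j$, to a smooth arc through $0$. The values $G(e_j)$ are distinct. So an automorphism $(x,w)\mapsto(e^{H(w)}x,w)$, with $H$ a suitable polynomial, makes the tangent lines of these arcs distinct. Outside a large disc, the first projection of the boundary then consists of $2h$ disjoint arcs, along each of which $|x|$ increases to infinity.

Theorem LR now applies. The nodes remain transverse if the approximation is close enough near their preimages. ∎

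We also need the following fact.

$(*)$ *Every class $c$ on $\mathring M\setminus P$ is represented by a function meromorphic near $M$ whose zeros and poles lie in $P$.*

Indeed, let $W$ be $M$ together with an open collar. The Weierstrass theorem gives a meromorphic function on $W$ with the right orders on $P$ and no other zeros or poles. The difference between its class and $c$ comes from $H^1(W,\mathbb Z)$. Since $H^1(W,\mathcal O)=0$, this difference is the class of a zero-free holomorphic function.

## 3. Proof of Theorem 1

**Lemma 7.** *Let $G$ be a nonconstant meromorphic function on a compact surface $R$ of genus $g$. Let $D$ be an effective divisor of degree at least $2g+2$, and put $U=R\setminus(\operatorname{supp}D\cup G^{-1}\{0,\infty\})$. Let $\Gamma\subset U$ be a finite union of smooth curves. For almost every $F\in H^0(R,\mathcal O(D))$:*

* *the polar divisor of $F$ is $D$;*
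* *$(F,G):U\to Y$ is a nodal immersion;*
* *no node has a preimage on $\Gamma$.*

*Proof.* By Riemann–Roch, evaluation at three distinct points of $U$ maps $H^0(R,\mathcal O(D))$ onto $\mathbb C^3$. For the same reason, almost every $F$ has polar divisor $D$ and has $dF\ne0$ at the critical points of $G$ in $U$. Then $(F,G)$ is a proper immersion.

Let $T$ be the algebraic curve $\{(s,t)\in U^2:s\ne t,\ G(s)=G(t)\}$. Let $T_0$ be its subset where $s$ or $t$ lies on $\Gamma$ or is critical for $G$. This subset is a countable union of points and smooth arcs.

At each point of $T$, the functional $F\mapsto F(s)-F(t)$ is nonzero. By Sard's theorem, for almost every $F$ the function $F(s)-F(t)$ has no zeros on $T_0$ and only simple zeros on $T\setminus T_0$. These zeros are finite in number, by algebraicity. At a simple zero, $dF/dG$ takes different values at $s$ and $t$, which is transversality.

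Finally, triples of distinct points in a fibre of $G$ form a curve, while $F(s)=F(t)=F(t')$ imposes two independent conditions. So almost every $F$ gives no triple point. ∎

**Proof of (a).** Write $X=\mathring M\setminus P$ with $M\subset R$. By $(*)$ and Runge's theorem with interpolation, $c$ is represented by a nonconstant meromorphic function $G$ on $R$ without zeros or poles on $M\setminus P$. Let $D$ be the sum of the null punctures and a large multiple of a point outside $M$. Lemma 7, with $\Gamma=bM$, gives a model. Apply Proposition 6.

**Proof of (b).** Represent $c$ by a rational function $G$ of degree $d$, with order $k_j$ at each puncture and at one interior point of each hole. If $c=0$, take instead a Möbius function with its zero and pole inside one hole.

Let $B$ be the set of null punctures and put $U=G^{-1}(\mathbb C^*)\setminus B$. It suffices to find a rational function $F$ for which $(F,G):U\to Y$ has the asserted properties. Indeed, if there are no holes then $U=X$, and otherwise Proposition 6 applies. Choose a coordinate $z$ on $\mathbb P^1$ whose pole is a pole of $G$.

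If $m=0$, take $F=z$. If $B=\{b\}$, take $F=1/(z-b)$.

Suppose $\deg G\le2$. For $v\in G(B)$, the fibre $G^{-1}(v)$ has at most one point $s_v$ outside $B$, and $G$ is unramified at such a point. Choose a polynomial $r$ with $r(v)=z(s_v)$ when $s_v$ exists, and $r(v)\notin z(B)$ otherwise. Put
$$Q(w)=\prod_{v\in G(B)}(w-v),\qquad F=\frac{z-r(G)}{Q(G)}.$$
Then $F$ is holomorphic on $U$ and has a pole at every point of $B$, so $(F,G)$ is proper. The identity $z=Q(G)F+r(G)$ shows that it is an injective immersion.

In the remaining case apply Lemma 7 with $D=\sum_{b\in B}b$, taking $\Gamma$ to be the boundary of the holes. The closure of the image is an irreducible curve of bidegree $(d,m)$ in $\mathbb P^1\times\mathbb P^1$. Its number of nodes is at most its arithmetic genus $(d-1)(m-1)$. ∎

## 4. Long necks

The idea is to choose the first component so that it fails to be injective only between disjoint pieces of the surface. Runge's theorem then separates these pieces by the modulus of the second component, in any class.

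**Lemma 8.** *In the setting of Theorem 2, with $\mu_k$ large enough, let $B\subset P$. There are a locally injective meromorphic function $F$ on $\mathring M'$ with pole set $B$, and disjoint compact sets $K_1,\dots,K_J\subset M'$, such that:*

1. *if $F(s)=F(t)$ and $s\neq t$, then $s\in K_i$ and $t\in K_j$ for some $i\ne j$;*
2. *no $K_j$ meets $P\setminus B$;*
3. *every component of $M'\setminus\bigcup K_j$ meets $bM'$.*

*Proof.* All constants in this proof depend only on $k$. Write $B=\{b_1,\dots,b_m\}$. Let $D_i$ be the component of the complement of the necks that contains $b_i$.

**Uniformising the pieces.** Continue each neck end adjacent to $D_i$ to an infinite half-strip, using the coordinates of the neck. The resulting simply connected surface has a conformal map $\zeta_i$ onto $\overline{\mathbb D}\setminus E_i$ with $\zeta_i(b_i)=0$. Here $E_i\subset b\mathbb D$ has one point for each half-strip, so $\sum|E_i|\le2k$.

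Let $K_i$ be $D_i$ together with the first $\ell$ units of each half-strip. If $\mu_k>2\ell$, these are disjoint compact subsets of $M'$. Call the closures of the components of $\overline{\mathbb D}\setminus\zeta_i(K_i)$ the *tails* of $K_i$. Each contains a point of $E_i$.

Let $L(s)$ be the length of the image of the crosscut at depth $s$ in a half-strip. By Cauchy–Schwarz, $\int_0^\ell L(s)^2ds\le\pi$. So some crosscut of length at most $\sqrt{\pi/\ell}$ separates the tail from $0$. For $\ell>\pi$, each tail therefore has diameter at most $2\sqrt{\pi/\ell}$.

**Making the tails stick out.** Rotate the maps $\zeta_i$ successively so that points of different sets $E_i$ are at angular distance at least a constant $\delta>0$. This is possible because each step excludes at most $4k^2$ intervals of angles, each of length $2\delta$.

Choose polynomials $h_i$ such that, on the unit circle,

* $\operatorname{Re}h_i>1$ within distance $\delta/4$ of $E_i$;
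* $\operatorname{Re}h_i<-1$ within distance $\delta/4$ of $\bigcup_{j\neq i}E_j$.

By subdividing the circle into arcs of length less than $\delta/10$, we can take the $h_i$ from a finite list depending only on $k$.

For a small constant $\varepsilon>0$, the maps $g_i(\zeta)=\zeta e^{\varepsilon h_i(\zeta)}$ are univalent on $\overline{\mathbb D}$ and change arguments by less than $\delta/20$. Their images are bounded by smooth radial graphs. In the directions near $E_i$, the set $g_i(\overline{\mathbb D})$ extends beyond the unit circle, while all the other sets $g_j(\overline{\mathbb D})$ stay inside it. So we can fix the constant $\ell$ so large that $g_i$ maps the tails of $K_i$ outside every $g_j(\overline{\mathbb D})$ with $j\ne i$.

Define $f=g_i\circ\zeta_i$ on $K_i$, and put $\Omega=\mathbb P^1\setminus\bigcup f(K_i)$. The union $\bigcup g_i(\overline{\mathbb D})$ is bounded by a radial graph, and $\bigcup f(K_i)$ is obtained from it by cutting off the tails. Hence $\Omega$ is a Jordan domain. The images of the crosscuts at depth $\ell$ are disjoint arcs of $b\Omega$, each meeting only one set $f(K_i)$. If $B=\varnothing$, let $\Omega$ be any disc not containing $0$.

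**Extending to $M'$.** The rest of $M'$ is a ribbon graph with $k$ bands. Its vertex discs are the remaining components of the complement of the necks. Its free ends are the crosscuts just described.

Draw the underlying graph in $\Omega$, with the prescribed cyclic order at each vertex, with its free ends on the corresponding arcs, and with only transverse crossings of edges. There are finitely many combinatorial configurations, so the number of crossings can be bounded by a constant.

Thickening this drawing extends $f$ to an orientation-preserving smooth immersion $M'\to\mathbb P^1$. We arrange that at each crossing two straight bands of equal width meet at right angles in a square, and that the thickened drawing has no other overlaps.

If $\mu_k-2\ell$ exceeds a suitable constant, we can reparametrise the bands as follows. The preimages of the crossing squares become disjoint unit squares $[s,s+1]\times[0,1]$ in the necks, and $f$ is conformal on each of them. Call these squares $K_{m+1},\dots,K_J$. Then (1)–(3) hold for $f$, and $f^{-1}(0)=B$.

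**Straightening.** Push the conformal structure of $M'$ forward by $f$, and use the standard structure off $f(M')$. This is well defined almost everywhere, because $f$ is conformal wherever it is not one-to-one. The dilatation is bounded because $M'$ is compact.

The measurable Riemann mapping theorem gives a homeomorphism $\chi$ of $\mathbb P^1$ with $\chi(0)=0$ such that $\chi\circ f$ is holomorphic on $\mathring M'$. Take $F=1/(\chi\circ f)$. ∎

**Proof of Theorem 2.** Let $c$ be a class, let $B$ be its set of null punctures, and let $G_0$ represent $c$ as in $(*)$. Take $F$ and the sets $K_j$ from Lemma 8.

Let $M''\supset M$ be $M'$ with a thin collar removed. By (3), the complement of $M''\cap\bigcup K_j$ in $\mathring M'$ has no relatively compact component. Runge's theorem gives $h\in\mathcal O(\mathring M')$ with $|h-j|<1/4$ on $M''\cap K_j$ for every $j$.

By (2), $\log|G_0|$ is bounded on $M\cap\bigcup K_j$. So for large $T$, the modulus of $G=G_0e^{Th}$ has disjoint ranges on the sets $M\cap K_j$. By (1), $(F,G)$ is injective on $M\setminus P$. It is an immersion because $F$ is locally injective. It is proper because at each puncture either $F$ has a pole, or $G$ has a zero or a pole. Apply Proposition 6 with $\nu=0$. ∎

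**Proof of Corollary 3.** (a) Let $M'$ be a closed disc slightly larger than $\mathbb D$, and identify its interior with the upper half-plane. Write the punctures as $p_j=x_j+iy_j$ with $y_1\ge\dots\ge y_n$. Hyperbolic separation gives
$$|p_i-p_j|\ge K\sqrt{y_iy_j}\qquad(i\ne j),$$
where $K\to\infty$ as $\rho_n\to\infty$.

Put $\Lambda=\max(2,e^{\pi\mu_{n-1}})$ and $C=2\Lambda^{2n}$. The half-disc $U_j=\{|z-x_j|\le Cy_j\}$ contains the $2n$ necks
$$\{2\Lambda^{l-1}y_j\le|z-x_j|\le2\Lambda^ly_j\},\qquad 1\le l\le2n,$$
each of modulus at least $\mu_{n-1}$.

Let $K$ be large in terms of $C$, and let $i>j$. Then $p_j\notin U_i$. If $y_i\ge y_j/(2C)$, then $U_i\cap U_j=\varnothing$. Otherwise $U_i$ has diameter less than $y_j$, so it meets at most two of the necks in $U_j$.

For each $j\geq2$ we can therefore choose a neck in $U_j$ that misses all $U_i$ with $i>j$. These $n-1$ necks are disjoint and contain no puncture. The one in $U_j$ separates $p_j$ from $p_1,\dots,p_{j-1}$. So Theorem 2 applies.

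(b) Take a ribbon graph of genus $g$ with $h$ boundary components, at least $n$ vertices, and $k$ edges. Build $M'$ from polygons at the vertices and rectangles of modulus $2\mu_k$ along the edges. Put the punctures in different polygons, and let $M$ be $M'$ with a thin collar removed.

Nearby points of Teichmüller space are represented by small, smooth, compactly supported Beltrami coefficients on $\mathring M\setminus P$. Extended by zero to $M'$, these change the moduli of the necks by a factor less than $2$. So Theorem 2 applies to all of them. ∎

## 5. Proof of Theorem 4

As in [LR, §4], the basic observation is that injectivity forces certain functions to omit values.

If $G$ is constant, then $F$ is proper and hence meromorphic. So assume that $G$ is nonconstant. We may freely replace $F$ by $a(G)F+b(G)$, where $a,b\in\mathcal O(\mathbb C^*)$ and $a$ has no zeros. This amounts to composing with an automorphism homotopic to the identity. At a puncture where $G$ is holomorphic and nonzero, $F$ has a pole by properness.

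### Case I: $G$ is meromorphic on $R$

Let $F_1,\dots,F_e$ be the branches of $F\circ G^{-1}$. The product $\prod_{i\ne j}(F_i-F_j)$ is meromorphic on $\mathbb C^*$, with finitely many zeros and poles. So it is a rational function times $e^{h}$ with $h\in\mathcal O(\mathbb C^*)$. Multiplying $F$ by a suitable $a(G)$ makes it rational. Adding a suitable $b(G)$ then makes $\sum F_i$ rational. If $e=1$, only the second step is needed.

Near $w=0$ and $w=\infty$, the $F_i$ are single-valued in a root of $w$. For distinct $i,j,l$, the ratio $(F_i-F_j)/(F_i-F_l)$ omits $0,1,\infty$, so it is meromorphic by Picard's theorem. Hence all ratios of differences are meromorphic. Since the product of the differences is meromorphic, so is each difference. Using the sum, so is each $F_i$. Thus $F$ is meromorphic on $R$.

### Case II: $G$ has an essential singularity

Call such punctures *essential*. At each of them, the implicit function theorem gives a coordinate $t$, equal to $\infty$ at the puncture, in which
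$$G=t^ke^{t^n}=e^u,\qquad u=t^n+k\log t,\qquad n\ge1,\ k\in\mathbb Z.$$
It also gives the following two objects.

* A biholomorphic germ $\sigma(t)=t\,(1+\frac{2\pi i}{n}t^{-n}+\cdots)$ with $u\circ\sigma=u+2\pi i$.
* A holomorphic solution $t(\zeta)$ of $u=e^\zeta$, with $\log t(\zeta)-\zeta/n=O((1+|\zeta|)e^{-\operatorname{Re}\zeta})$, on the region
$$\mathcal D=\{\zeta:(1+|\zeta|)e^{-\operatorname{Re}\zeta}<\delta\},\qquad\delta\text{ small}.$$

For $0\le l<n$, the $l$-th *sheet* is the image of $\{|u|\ge r_0,\ -\pi/2\le\arg u\le3\pi/2\}$ under $u\mapsto t(\log u+2\pi il)$. The sheets meet along curves where $|G|=1$, and together they cover a punctured neighbourhood of the puncture. We use $u$ as a coordinate on each sheet and put $H=\{|u|\ge r_0,\ \operatorname{Im}u\ge0\}$. We enlarge $r_0$ and shrink $\delta$ when needed.

**Step 1: the multiplier.** Near an essential puncture, $\Delta=F\circ\sigma-F$ and $F\circ\sigma^2-F$ have no zeros. So $\lambda=(\Delta\circ\sigma)/\Delta$ omits $0,-1,\infty$, and is therefore meromorphic at the puncture. Its winding number is zero, so it has a value $\lambda_0\in\mathbb C^*$ there. We claim that
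$$|\lambda_0|=1,\qquad\lambda=\lambda_0(1+O(t^{-n})).\tag{1}$$

For each integer $l$ there is an orbit $(t_j)_{j\geq0}$ of $\sigma^{(-1)^l}$ with
$$|t_j|\sim(2\pi j)^{1/n},\qquad\arg t_j\to\theta_l=(\pi/2+l\pi)/n.$$
The function $G$ is constant along it. Properness gives $F(t_j)\to\infty$, and hence $\sum|\Delta(t_j)|=\infty$. Taking $l=0$ and $l=1$ gives $|\lambda_0|=1$.

Suppose that $\lambda=\lambda_0(1+vt^{-\kappa}+\cdots)$ with $v\ne0$ and $0<\kappa<n$. The numbers $(-1)^lve^{-i\kappa\theta_l}$ form a geometric progression whose ratio is a nonreal root of unity. So one of them has negative real part. Along the corresponding orbit, $|\Delta(t_j)|=O(\exp(-\varepsilon j^{1-\kappa/n}))$ for some $\varepsilon>0$. This is summable, a contradiction. Thus (1) holds.

**Step 2: normalising on one sheet.** Fix an essential puncture $p$ and work on its sheet $l=0$, the *reference sheet*. Write $\lambda_0=e^{2\pi i\alpha}$ with $\alpha\in[0,1)$. By (1), there are $\beta\in\mathbb C$ and $\varepsilon>0$ with
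$$\lambda=\lambda_0\bigl(1+2\pi i\beta/u+O(|u|^{-1-\varepsilon})\bigr).$$
So $\Delta_0=\Delta e^{-\alpha u}u^{-\beta}$ satisfies $\Delta_0(u+2\pi i)/\Delta_0(u)=1+O(|u|^{-1-\varepsilon})$.

It follows that $a(e^u)=\lim_{j\to\infty}\Delta_0(u+2\pi ij)$ defines a zero-free function $a\in\mathcal O(\mathbb C^*)$. Moreover, $\Delta_0/a(e^u)$ is bounded for large $u$ with $-\pi/4\le\arg u\le5\pi/4$. Replace $F$ by $F/a(G)$. Then $E=e^{-\alpha u}\Delta$ has polynomial growth in this sector. By the Cauchy estimates, $E^{(N)}=O(|u|^{-2})$ on $H$ for some $N$.

The function $y=e^{-\alpha u}F$ satisfies $\lambda_0y(u+2\pi i)-y(u)=E(u)$. Hence
$$\Pi(u)=\lim_{j\to\infty}\lambda_0^j\,y^{(N)}(u+2\pi ij)$$
exists and is entire, and $y^{(N)}-\Pi$ is bounded on $H$. Since $\lambda_0\Pi(u+2\pi i)=\Pi(u)$, we can expand $\Pi=\sum_{\nu\in\mathbb Z}c_\nu e^{(\nu-\alpha)u}$.

Put $b(w)=\sum_{\nu\ne\alpha}c_\nu(\nu-\alpha)^{-N}w^\nu$ and replace $F$ by $F-b(G)$. Now $y^{(N)}$ is bounded on $H$. Integrating gives, for some $C$,
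$$|F|\le C\,|G|^\alpha|u|^C\tag{2}$$
on the part $H$ of the reference sheet. Wherever (2) holds on $H$, a bound of the same form holds there for $\Delta$.

**Step 3: spreading the estimate.** Take any other sheet, of index $l$, at an essential puncture $p'$, possibly $p'=p$. Let $t'(\zeta)$ be the inverse map at $p'$. For $\zeta\in\mathcal D$, the three points $t(\zeta)$, $\sigma t(\zeta)$ and $t'(\zeta+2\pi il)$ are distinct, lie near punctures, and have the same value of $G$. Therefore
$$\chi(\zeta)=\frac{F(t'(\zeta+2\pi il))-F(t(\zeta))}{\Delta(t(\zeta))}$$
omits $0,1,\infty$ on $\mathcal D$.

By Schottky's theorem, a function omitting these values on a right half-plane satisfies $\log^+|\chi|=O(|\xi|)$ as the variable $\xi$ tends to infinity in a horizontal strip. The substitution $\zeta=\xi+2\log\xi$ maps a right half-plane into $\mathcal D$. Hence $\chi$ has polynomial growth in $u=e^\zeta$ on $H$. This proves (2) on the part $H$ of every sheet.

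From any other point $u$ of a sheet, $O(|u|)$ steps of $+2\pi i$ lead to $H$ or to a fixed compact set. The function $G$ is constant along these steps. By (1), the factors $|\lambda|^{\pm1}$ along them have partial products bounded by
$$\prod_{j\le O(|u|)}(1+C/j)=O(|u|^{C}).$$
So the bound extends first to $\Delta$ and then, by summation, to $F$. Thus (2) holds near every essential puncture. In particular, $Fe^{-\alpha t^n}$ is meromorphic there.

Next consider a puncture where $G$ has a zero or a pole. The universal cover of a punctured neighbourhood is a half-plane $\pm\operatorname{Re}u>C$, where $G=e^u$. Form the same quotient $\chi$ on this half-plane, comparing with the reference sheet. Schottky's theorem gives $\log^+|\chi|=O(|u|)$ in horizontal strips. So $|F|$ is bounded by a power of $|G|$, and $F$ is meromorphic at this puncture.

**Step 4: $\alpha$ is rational.** At an essential puncture, Step 3 gives $|F||G|^{-\alpha}\asymp|t|^\gamma$ for some real $\gamma$. Properness along $|G|=1$ forces $\gamma>0$. After multiplying $t$ by a unit, we obtain a coordinate $s$ with
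$$\log F=\alpha u+\gamma\log s,\qquad u=g(s)+k\log s,$$
where $g$ has a pole of order $n$ at $\infty$. The points $s$ and $e^{i\theta}s$ have the same image under $\psi$ if, for some integer $j$,
$$2\pi\alpha j+\gamma\theta\in2\pi\mathbb Z,\qquad g(e^{i\theta}s)-g(s)+ik\theta=2\pi ij.$$

Suppose that $\alpha$ is irrational. Then the first condition holds along a sequence $j\to\infty$ with $\theta=\theta_j\to\pi/n$. The left sides of the second condition converge to a function with a pole of order $n$. By Rouché's theorem there are solutions $s_j\to\infty$. This gives infinitely many double points, a contradiction.

**Step 5: untwisting.** Write $\alpha=r/q$ in lowest terms, with $q\ge1$. Then $\Phi=F^qG^{-r}$ is meromorphic on $R$ and has a pole at every essential puncture. The action
$$\mu\cdot(x,w)=(\mu^rx,\mu^qw)$$
of $\mathbb C^*$ is simply transitive on each curve $x^qw^{-r}=v$ with $v\ne0$.

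For large $v$, let $s_1(v),\dots,s_e(v)$ be the points of $\Phi^{-1}(v)$. They are single-valued in a root of $v$ and have distinct images under $\psi$. So for $i\ne j$ we have $\psi(s_i)=\mu_{ij}\cdot\psi(s_j)$, where $\mu_{ij}$ omits $0,1,\infty$. By Picard's theorem, $G(s_i)/G(s_j)=\mu_{ij}^q$ is meromorphic at infinity in the root of $v$.

The product $\prod_jG(s_j(v))$ is single-valued and zero-free for large $v$. Write it as $\exp(eq\,h(v))$ times a function meromorphic at infinity, with $h$ entire. Then $G\exp(-q\,h(\Phi))$ is meromorphic at the poles of $\Phi$, and hence on all of $R$.

The automorphism
$$A(x,w)=\exp\bigl(-h(x^qw^{-r})\bigr)\cdot(x,w)$$
is the time-one map of a flow, so it is homotopic to the identity. It makes $G$ meromorphic and preserves $\Phi$. Since $F^q=\Phi G^r$, it also makes $F$ meromorphic. ∎

## 6. Proof of Theorem 5

**(a)** Sufficiency follows from Lemma 7, with $D$ of large degree and with support $P$. For necessity, Theorem 4 lets us assume that $F$ and $G$ are meromorphic. If $G$ were constant, then $F:X\to\mathbb C$ would be proper of degree one, so $X\cong\mathbb C$. Finally, a nonconstant $G$ has a zero, so its class is not null.

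**(b)** Sufficiency follows from the rational embeddings constructed for Theorem 1(b).

Let $d\ge3$ and $m\ge2$. Let $G$ have divisor $\sum k_ja_j$, and choose the coordinate $z$ so that $\infty$ is one of the $a_j$. By Theorem 4, it suffices to exclude embeddings $(F,G)$ with $F$ rational, for general $b_1,\dots,b_m$.

Let $w:T\to\mathbb P^1$ be the Galois closure of $G$. Choose distinct meromorphic functions $z_1,z_2,z_3$ on $T$ with $G\circ z_l=w$. Let $V$ consist of $0$, $\infty$ and the critical values of $G$, and put $\Sigma=w^{-1}(V)$. Off $\Sigma$, the $z_l$ are finite and unramified, and take distinct values. We may assume that the values $G(b_i)$ are distinct and lie outside $V$.

**Reduction to finitely many algebraic conditions.** Suppose that $(F,G)$ is a rational embedding. Then $F$ has a pole of some order $m_i\geq1$ at each $b_i$. Put $q(z)=\prod(z-b_i)^{m_i}$ and
$$U_1=q(z_2)q(z_3)\bigl(F(z_2)-F(z_3)\bigr),$$
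and define $U_2,U_3$ cyclically. By injectivity, the $U_l$ have no zeros or poles off $\Sigma$. Moreover,
$$U_1q(z_1)+U_2q(z_2)+U_3q(z_3)=0.$$

So the nonconstant function $-U_1q(z_1)/(U_3q(z_3))$ takes the values $0,1,\infty$ at a number of points bounded in terms of $G$ and $m$. By Riemann–Hurwitz, as in the Mason–Stothers theorem, its degree is bounded. Hence there are only finitely many possibilities for the $m_i$ and, up to constant factors, for the functions $u_l=U_l/U_3$.

For each possibility, linear dependence of the three functions $u_lq(z_l)$ is an algebraic condition on $(b_1,\dots,b_m)\in\mathbb C^m$. It remains to show that this condition does not hold identically.

**The condition is nontrivial.** Suppose that it holds identically. Fix $b_3,\dots,b_m$ and absorb the corresponding factors into the $u_l$. Then the functions
$$f_l=u_l\,(z_l-a)^{m_1}(z_l-b)^{m_2},\qquad l=1,2,3,$$
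are linearly dependent for all $a,b\in\mathbb C$. Let $y\in T$ be general, so that its $w$-fibre misses $\Sigma$ and the zeros and poles of the $u_l$.

First take $a=z_2(y)$ and $b=z_3(y)$. Then $f_2(y)=f_3(y)=0\neq f_1(y)$, so $f_2/f_3$ is constant. Comparing orders at $y$ gives $m_1=m_2$. Comparing all the zeros, and using $z_2\ne z_3$ on the fibre, gives
$$z_2(y')=a\ \Rightarrow\ z_3(y')=b,\qquad z_2(y')=b\ \Rightarrow\ z_3(y')=a.$$
As $y$ is general, $z_3=\iota\circ z_2$ for a Möbius involution $\iota$.

Change the coordinate on $\mathbb P^1$ so that $\iota(z)=-z$. This preserves the form of the $f_l$, with new functions $u_l$, and it preserves their dependence. Now
$$\frac{f_2}{f_3}=\frac{u_2}{u_3}\left(\frac{(z_2-a)(z_2-b)}{(z_2+a)(z_2+b)}\right)^{m_1}.$$
The choice above has $b=-a$ and makes the left side constant. So $u_2/u_3$ is constant.

Next take $a=b=z_1(y)$. Then $f_1$ vanishes to order at least $2$ at $y$, while $f_2$ and $f_3$ do not vanish there. Linear dependence forces $y$ to be a critical point of $f_2/f_3$. But
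$$f_2/f_3=\text{const}\cdot\left(\frac{z_2-a}{z_2+a}\right)^{2m_1},$$
where $a\ne0$, $z_2(y)\ne\pm a$, and $z_2$ is unramified at $y$. So $y$ is not a critical point, a contradiction. ∎
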